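\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}

\begin{document}

\title[Blow-up for the hyperbolic Cahn-Hilliard-Oono equation]{Finite time blow-up for the 3D hyperbolic Cahn-Hilliard-Oono equation beyond the quintic growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that regular solutions of the hyperbolic Cahn-Hilliard and Cahn-Hilliard-Oono equations with a dissipative non-linearity can blow up in finite time, in $\R^3$ and in every smooth bounded three-dimensional domain. For each growth rate $p\in(5,9]$ this happens for a suitable smooth monotone non-linearity, so the exponent five in the known global well-posedness theorem cannot be increased. It also happens for $f(u)=|u|^{p-1}u-u$ with a certain $p\in(7,21)$. The data leading to blow-up are dense in the energy space. The singularity is self-similar and contains a collapsing spherical interface.
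\end{abstract}

\subjclass[2020]{35B44, 35C06, 35L76, 34E15}
\keywords{Hyperbolic Cahn-Hilliard-Oono equation, supercritical growth, blow-up, self-similar solutions, kinks}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
Phase separation in a binary mixture is commonly modelled by the Cahn-Hilliard (CH) equation
\begin{equation}\label{1.CH}
\Dt u+\Dx(\Dx u-f(u)+g)=0,\quad x\in\Omega\subset\R^3,
\end{equation}
where $u$ is the order parameter, $f$ is the derivative of the potential and $g$ is an external force, see \cite{CH,Mir}. The growth rate of $f$ is not an obstacle for this parabolic equation. For instance, in a bounded domain regular solutions are global for every polynomial $f$ of odd degree with a positive leading coefficient.

Rapid phase transitions are described by adding an inertial term \cite{GJ}, and long-range interactions by adding the Oono term $\alpha u$ \cite{OP}. After a rescaling of time, this gives the hyperbolic Cahn-Hilliard-Oono (CHO) equation
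\begin{equation}\label{1.CHO}
\Dt^2u+\gamma\Dt u+\Dx(\Dx u-f(u)+g)+\alpha u=0,\quad \gamma\ge0,\ \ \alpha\ge0.
\end{equation}
The case $\alpha=0$ is the hyperbolic CH equation, and a small inertial coefficient corresponds to a large $\gamma$. There is no smoothing any more, and global regularity becomes a difficult question. It was obtained in one dimension in \cite{GGMP}, and in two dimensions for cubic $f$ in \cite{GSZ}. In three-dimensional bounded domains, weak solutions exist globally for any polynomial growth rate \cite{GSZ3}. So do strong ones, provided that the inertial coefficient is small compared with the size of the data \cite{GSSZ}.

For $\Omega=\R^3$, Savostianov and Zelik \cite{SZ} used Strichartz estimates to prove global well-posedness for large data and the existence of a smooth attractor, see also \cite{SZ2}. Their assumptions are $\alpha,\gamma>0$ and
\begin{equation}\label{1.SZ}
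f(u)u\ge0,\quad \int_0^uf(v)\,dv\le C\bigl(f(u)u+u^2\bigr),\quad |f''(u)|\le C(1+|u|^{3-\kappa})
\end{equation}
with $\kappa>0$, so that $f$ grows slower than $|u|^5$. This leaves a basic question. Is the growth restriction due to the method, or does inertia really destroy the global regularity of \eqref{1.CH}? The purpose of this paper is to show that the second alternative is true, and that it occurs arbitrarily close to the exponent five.

Let $\Omega$ be $\R^3$ or a smooth bounded domain. In the latter case we impose either $u=\Dx u=0$ or $\partial_nu=\partial_n\Dx u=0$ on $\partial\Omega$. Let $A=-\Dx$ be the corresponding Laplacian and
$$
\Cal E_1:=D(A)\times L^2(\Omega),\quad \xi_u:=(u,\Dt u).
$$
If $f\in C^3(\R)$, $f(0)=0$ and $g\in D(A)$, then $u\mapsto A(f(u)-g)$ is Lipschitz from bounded sets of $D(A)$ to $L^2$. Hence every initial datum in $\Cal E_1$ generates a unique maximal solution $\xi_u\in C([0,T),\Cal E_1)$, which depends continuously on the datum and can be continued as long as it stays bounded in $\Cal E_1$. We call it the {\it regular} solution. We consider the non-linearities
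\begin{equation}\label{1.f}
f\in C^3(\R),\quad f(0)=0,\quad |f''(u)-f_{p,\delta}''(u)|\le C(1+u^2),
\end{equation}
where $f_{p,\delta}(u):=u_+^p-\delta u_-^p$, $u_\pm:=\max\{\pm u,0\}$ and $\delta>0$. The leading term $f_{p,\delta}$ is increasing, so it has the dissipative (defocusing) sign on both half-lines. Our main result is as follows.

\begin{theorem}\label{Th.main}
For every $p\in(5,9]$ there is $\delta>0$, and for $\delta=1$ there is $p\in(7,21)$, such that the following holds with some bounded continuous function $Q\not\equiv0$ on $[0,\infty)$.

Let $f$ satisfy \eqref{1.f}, $g\in D(A)$, $\gamma,\alpha\ge0$ and $B_\eta(x_0)\subset\Omega$. Let $(\bar u_0,\bar u_1)\in\Cal E_1$ be such that $\bar u_0$ vanishes near $x_0$. Then there are $\psi_0,\psi_1\in C_0^\infty(B_\eta(x_0))$ with
\begin{equation}\label{1.small}
\|\psi_0\|_{H^1}+\|\psi_1\|_{L^{6/5}}\le\eta,\quad \int_\Omega\psi_1\,dx=0,
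\end{equation}
such that the regular solution of \eqref{1.CHO} with $\xi_u(0)=(\bar u_0+\psi_0,\bar u_1+\psi_1)$ blows up at a time $T\le\eta$, and
\begin{equation}\label{1.blow}
\lim_{t\to T}\ \sup_{x\in\Omega}\Bigl|(T-t)^{\frac1{p-1}}u(t,x)-Q\Bigl(\frac{|x-x_0|^2}{4(T-t)}\Bigr)\Bigr|=0.
\end{equation}
\end{theorem}

The case $\delta=1$ covers $f(u)=|u|^{p-1}u$ and the symmetric double-well non-linearity $|u|^{p-1}u-u$. The admissible data $(\bar u_0,\bar u_1)$ are dense in the energy space, since a point has zero $H^1$-capacity. By \eqref{1.small}, so are the data which lead to blow-up. The theorem also identifies the threshold in \eqref{1.SZ}.

\begin{corollary}\label{Cor.sharp}
Let $\Omega=\R^3$, $g=0$ and $\alpha,\gamma>0$. If $f\in C^\infty$ satisfies \eqref{1.SZ} with $\kappa>0$, then all regular solutions with $C_0^\infty$ data are global. For every $\kappa<0$ there is an increasing $f\in C^\infty$ satisfying \eqref{1.SZ} for which some $C_0^\infty$ data of arbitrarily small energy norm lead to blow-up.
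\end{corollary}

The first assertion is a direct consequence of \cite{SZ}; the second one is new. We know of no earlier blow-up result for \eqref{1.CHO} with a dissipative non-linearity. Closest in spirit are the results on other defocusing supercritical equations. Tao \cite{Tao} obtained blow-up for Schr\"odinger systems with specially designed potentials. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} did so for the scalar Schr\"odinger equation in some dimensions $d\ge5$; see also \cite{OAI} for $d=12$. Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} recently gave a computer-assisted proof for $(d,p)=(3,27)$, $(4,9)$ and $(5,7)$. For wave equations we refer to \cite{SWZ,CIP,SWZ2}. These results do not apply to \eqref{1.CHO}. Its principal part can be written as $i\Dt W+\Dx W=f(\operatorname{Re}W)$, which has neither phase invariance nor a conserved $L^2$-norm.

Our construction starts from self-similar solutions of the dispersionless equation $\Dt^2u=\Dx f_{p,\delta}(u)$. The use of a hydrodynamic limit with a sonic point goes back to \cite{Gud} and, in the defocusing context, to \cite{MRRS}. Here, however, we use two different solutions of the limit equation. One is regular at the origin. The other crosses the sonic point and decays at infinity. We take them with opposite signs and join them by a thin spherical layer in which dispersion is of leading order. This layer is a kink, or undercompressive dispersive shock, an object well known for non-convex conservation laws \cite{EHS,LeF}. The jump conditions reduce to one scalar equation, which we solve by elementary inequalities. No numerical computation is used.

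The sections are arranged as follows.

In Section \ref{s2} we derive the profile equations and study their dispersionless limit. In Section \ref{s3} the two limit solutions are shown to persist under small dispersion. The delicate point is to pass the sonic point, which becomes a turning point, without creating oscillations. This is a canard phenomenon in the sense of \cite{canard}. In Section \ref{s4} we construct the kink and obtain an exact self-similar solution.

Theorem \ref{Th.main} is deduced in Section \ref{s5}. As in \cite{MRRS}, we show that there are only finitely many unstable directions and remove them by a topological argument. Section \ref{s6} contains comments and open questions.

\section{Preliminaries: self-similar solutions and the dispersionless limit}\label{s2}
Throughout the paper $5<p\le21$ and
$$
a:=\frac1{p-1}<\frac14,\quad \sigma:=\frac12-a,\quad L:=s\partial_s+a,\quad \Lambda:=s\partial_s^2+\frac32\partial_s=\partial_sL+\sigma\partial_s .
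$$
For $t<0$ put $s=|x|^2/(-4t)$, $U=(-t)^{-a}Q(s)$ and $\tilde U=(-t)^{-a}P(s)$. The system $\Dt U=-\Dx\tilde U$, $\Dt\tilde U=\Dx U-f_{p,\delta}(U)$ becomes
\begin{equation}\label{2.prof}
LQ=-\Lambda P,\quad LP=\Lambda Q-f_{p,\delta}(Q).
\end{equation}
Solutions of the linear part of \eqref{2.prof} generally have oscillating tails, and these have to be excluded. The same selection principle is used for the Schr\"odinger equation in \cite{KL}.

\begin{definition}
A {\it profile} is a solution $(Q,P)\in C^2[0,\infty)$ of \eqref{2.prof} such that $Q\not\equiv0$ and, for all $k\ge0$ and large $s$,
\begin{equation}\label{2.decay}
|Q^{(k)}(s)|\le C_ks^{-a-k},\quad |(LQ)^{(k)}(s)|\le C_ks^{-1-a-k}.
\end{equation}
\end{definition}
Since $f_{p,\delta}\in C^5$, elliptic regularity and \eqref{2.decay} show that the function $U$ generated by a profile satisfies
\begin{equation}\label{2.U}
\begin{gathered}
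\Dt^2U+\Dx(\Dx U-f_{p,\delta}(U))=0,\\
|\Dt^j\Nx^kU|\le C(\sqrt{-t}+|x|)^{-2a-2j-k},\quad 2j+k\le4.
\end{gathered}
\end{equation}

Put $\phi(Q)=Q^p/p$ and $\Phi(Q)=\int_0^Q\phi$. We will build a profile from two {\it positive} solutions of
\begin{equation}\label{2.eps}
LQ=-\Lambda P,\quad LP=\eb^2\Lambda Q-\phi(Q).
\end{equation}
The parameter $\eb>0$ only fixes the scale, because
\begin{equation}\label{2.scale}
\bigl(\eb^{-a}Q(\eb s),\ \eb^{-1-a}P(\eb s)\bigr)
\end{equation}
solves \eqref{2.eps} with $\eb=1$. In terms of $n:=\sigma P'+aQ$, system \eqref{2.eps} gives
\begin{equation}\label{2.red}
\begin{cases}
\eb^2(sQ'''+\frac52Q'')=(\phi'(Q)-s)Q'-n,\\
sn'+\frac32n=a(1+a)Q-(\frac12-2a)sQ'.
\end{cases}
\end{equation}
Conversely, given a solution of \eqref{2.red}, set $v=(n-aQ)/\sigma$ and $aP=\eb^2\Lambda Q-\phi(Q)-sv$. Then $P'=v$ and \eqref{2.eps} holds. We use both forms freely.

In the rest of this section $\eb=0$. Introduce the scale-invariant quantities
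\begin{equation}\label{2.var}
G=\frac{\phi'(Q)}s,\quad\chi=\frac{sQ'}{aQ},\quad\omega=\frac n{aQ}=\chi(G-1),\quad m=\frac{P'}Q=\frac{2(\omega-1)}{p-3}.
\end{equation}
Then \eqref{2.red} reads
\begin{equation}\label{2.Gw}
sG'=G(\chi-1),\quad s\omega'=1+a-\tfrac32\omega-(\tfrac12-2a+a\omega)\chi .
\end{equation}
Substituting $\omega=\chi(G-1)$, we get
\begin{equation}\label{2.chi}
\begin{gathered}
\frac{d\chi}{dG}=\frac{GJ(\chi)-I(\chi)}{G(G-1)(1-\chi)},\\
I:=(1+\chi)(1+a+a\chi),\quad J:=\chi\bigl(\tfrac12+(1+a)\chi\bigr).
\end{gathered}
\end{equation}
The line $G=1$ is the sonic line. Denote by $\chi_\infty:=-\frac{p-1}{2p}\in(-\frac12,0)$ the negative root of $J$.

\begin{lemma}[Outer solution]\label{Lem.out}
For $\eb=0$, system \eqref{2.red} has a smooth positive solution on $(0,\infty)$ along which $G$ decreases from $\infty$ to $0$ and $\chi=\chi_+(G)$. The function $\chi_+$ depends smoothly on $(p,G)$ and satisfies
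$$
-1<\chi_+<\chi_\infty,\quad \chi_+>-\tfrac45\ \text{ for }G\ge1,\quad \chi_+<-\tfrac12\ \text{ for }1\le G\le p,
$$
and $\chi_+(G)\to\chi_\infty$ as $G\to\infty$. As $s\to\infty$, we have $LQ,LP=O(s^{-1-a})$, $s^aQ\to c_1^0>0$ and $s^aP\to c_2^0\in\R$.
\end{lemma}
\begin{proof}
The polynomial $J-I=\chi^2-(\frac12+2a)\chi-(1+a)$ is positive at $-\frac45$ and negative at $-\frac12$. So its smaller root $\chi_*$ lies between these points. The vector field $(G(G-1)(\chi-1),\,I-GJ)$ has a saddle at $(1,\chi_*)$, with eigenvalues $\chi_*-1<0$ and $I'(\chi_*)-J'(\chi_*)>0$. The unstable manifold lies on $G=1$. Hence the stable manifold is a smooth graph $\chi=\chi_+(G)$ near $G=1$, and it solves \eqref{2.chi}.

For $G>1$, the right-hand side of \eqref{2.chi} is positive at $\chi=-\frac45$ and negative at $\chi=\chi_\infty$. It is also negative at $\chi=-\frac12$ if $G\le p$, since $pJ(-\frac12)=\frac{1+a}4<I(-\frac12)$. For $G<1$, it is negative at $\chi=-1$ and positive at $\chi=\chi_\infty$. These barriers give the global existence of $\chi_+$ and the stated bounds. If $\chi\le\chi_\infty-\eta$ and $G$ is large, then $G\,d\chi/dG\ge c(\eta)>0$. This gives the limit at infinity.

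Now solve $sG'=G(\chi_+(G)-1)$ and put $Q=(sG)^a$, $n=a\chi(G-1)Q$. Then $G=O(s^{\chi_\infty-1})$ as $s\to\infty$, and
$$
s\chi'=\frac{GJ-I}{1-G}\le-(1+\chi)+CG .
$$
Therefore $1+\chi=O(s^{-1})$. Since $s(\log(s^aQ))'=a(1+\chi)$, $LQ=a(1+\chi)Q$ and $LP=-\phi(Q)$, the asymptotics follow.
\end{proof}

\begin{lemma}[Inner solution]\label{Lem.in}
For $\eb=0$, system \eqref{2.red} has a positive solution, smooth up to $s=0$, along which $G$ decreases from $\infty$ to $2$ and $\chi=\chi_-(G)$. The function $\chi_-$ depends smoothly on $(p,G)$ and satisfies
$$
0<\chi_-(G)\le\frac{2(1+a)}{3(G-1)},\qquad \chi_-\Bigl(\frac{p+1}2\Bigr)>\frac{p+3}{p(p-1)}.
$$
\end{lemma}
\begin{proof}
Take $Q(0)=1$ and
\begin{equation}\label{2.n}
n(s)=s^{-3/2}\int_0^s\tau^{1/2}\bigl(a(1+a)Q-(\tfrac12-2a)\tau Q'\bigr)d\tau .
\end{equation}
The equation $Q'=n/(\phi'(Q)-s)$ is solved by contraction, with the unknown $Q'$ bounded and holomorphic in a small disc. We have $\omega(0)=\frac23(1+a)$. By \eqref{2.Gw}, while $G>1$ the function $\omega$ cannot reach zero, and $s^{3/2}(\omega-\omega(0))$ decreases. Thus $0<\omega\le\frac23(1+a)$. For $G\ge2$ this gives $\chi\le\frac56$, so $G$ decreases and reaches $2$.

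For the last inequality we use the energy flux. Differentiation with the help of \eqref{2.eps} shows that
$$
\Cal F:=s^{3/2}\bigl(\Phi(Q)+\tfrac12sP'^2+P'\phi(Q)\bigr)\quad\text{satisfies}\quad\Cal F'=(\tfrac14-a)s^{1/2}\bigl(sP'^2+2\Phi(Q)\bigr).
$$
Since $a<\frac14$ and $\Cal F(0)=0$, we have $\Cal F>0$. At the point where $G=\frac{p+1}2$,
$$
\Cal F=\tfrac12s^{5/2}Q^2(m+1)(m+\tfrac1p).
$$
Now $\omega>0$ implies $m>-1$, hence $m>-\frac1p$. By \eqref{2.var}, this is the required bound.
\end{proof}

We will see that a kink can connect the two solutions when the values of $G$ on its two sides are
\begin{equation}\label{2.Gpm}
G_+=\frac{p+1}2+\frac{p-1}{2r},\quad G_-=\frac{p+1}2+\frac{(p-1)r}2,\quad r>0,
\end{equation}
and the following function vanishes:
\begin{equation}\label{2.M}
\Cal M(p,r):=\chi_+(G_+)+\chi_-(G_-)+\frac{p-5}{p-1}.
\end{equation}

\begin{corollary}\label{Cor.sign}
If $5<p\le9$, then $\Cal M(p,r)>0$ for small $r$ and $\Cal M(p,r)<0$ for large $r$. Moreover, $\Cal M(7,1)<0<\Cal M(21,1)$.
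\end{corollary}
\begin{proof}
The two lemmas give
\begin{gather*}
\lim_{r\to0}\Cal M>-\frac{p-1}{2p}+\frac{p+3}{p(p-1)}+\frac{p-5}{p-1}=\frac{p-5}{2p}>0,\\
\lim_{r\to\infty}\Cal M<-\frac12+\frac{p-5}{p-1}\le0 .
\end{gather*}
For $r=1$ we have $G_\pm=p$. Thus $\Cal M(7,1)<-\frac12+\frac7{54}+\frac13<0$ and $\Cal M(21,1)>-\frac45+\frac45=0$.
\end{proof}

\section{Small dispersion: the inner and outer solutions}\label{s3}
Let $(p,G_1)$ vary in a compact subset of $\{5<p\le21,\ G_1>\frac{p+1}2\}$. All constants below are uniform on this set. Let $(Q_0,n_0)$ be the inner solution (sign $-$) or the outer solution (sign $+$), rescaled so that $G(1)=G_1$. We consider it on $I_-=[0,1]$ and $I_+=[1,\infty)$, respectively. Put
$$
q=Q-Q_0,\quad \nu=n-n_0,\quad y=q',\quad b=s-\phi'(Q_0)=s(1-G).
$$
Then \eqref{2.red} becomes
\begin{equation}\label{3.lin}
\begin{cases}
\eb^2(sy''+\frac52y')+by=\ell:=(1-b')q-\nu+R,\\
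s\nu'+\frac32\nu=a(1+a)q-(\frac12-2a)sy,
\end{cases}
\end{equation}
where
\begin{equation}\label{3.R}
R=R(q):=-\eb^2\bigl(sQ_0'''+\tfrac52Q_0''\bigr)+\bigl[\phi(Q_0+q)-\phi(Q_0)-\phi'(Q_0)q\bigr]'.
\end{equation}
This section is devoted to the following result.

\begin{proposition}\label{Prop.sides}
For all small $\eb>0$, system \eqref{2.eps} has solutions on $I_\pm$ with $Q>0$ such that $y(1)=\pm\eb$ and
\begin{equation}\label{3.close}
\|y\|_{L^2}+\|q\|_{L^\infty}+\|\nu\|_{L^\infty}\le C\eb^{3/2}\quad\text{on }I_\pm\cap[0,2].
\end{equation}
The inner solution is $C^2$ up to $s=0$ and the outer one satisfies \eqref{2.decay}. Their Cauchy data at $s=1$ are continuous in $(\eb,p,G_1)$.
\end{proposition}

The condition $y(1)=\pm\eb$ is a small push which will start the kink.

\begin{proof}[Proof for the inner solution]
Here $b\le-b_0<0$ on $[0,1]$. The operator $s\partial_s^2+\frac52\partial_s$ is the radial Laplacian in $\R^5$, with $s=|x|^2/4$. So the Dirichlet problem for $\Cal D=\eb^2(s\partial_s^2+\frac52\partial_s)+b$ is uniquely solvable and obeys the maximum principle. Let $\Cal Dy_1=0$, $y_1(1)=-\eb$, and let $\|y\|_K=\sup e^{-Ks}|y|$. Comparison with exponentials gives, for some $k>0$, any $K>0$ and $\eb\le\eb(K)$,
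$$
|y_1|\le\eb e^{-k(1-s)/\eb},\quad\|\Cal D^{-1}\ell\|_K\le2b_0^{-1}\|\ell\|_K,
$$
where $\Cal D^{-1}$ is taken with zero boundary value.

We seek $y=y_1+y_2$. Put $q=\int_0^sy$ and define $\nu$ by \eqref{2.n} with $q$ in place of $Q$. Then $|q|+|\nu|\le C\int_0^s|y|$, so
$$
\|q\|_K+\|\nu\|_K\le C\eb^2+CK^{-1}\|y_2\|_K.
$$
Moreover, $R=O(\eb^2+q^2+|qy|)$, and $R$ has Lipschitz constant $O(\eb)$ on the set $|y|\le2\eb$. Fix $K$ large. Then $y_2\mapsto\Cal D^{-1}\ell$ is a contraction of a ball $\|y_2\|_K\le C\eb^2$ for small $\eb$. Its fixed point satisfies \eqref{3.close} and is continuous in the parameters. Finally, integrating the equations from zero shows that $y,\nu\in C^1[0,1]$, so $Q,P\in C^2[0,1]$.
\end{proof}

For the outer solution, $b$ vanishes at exactly one point $s_0>1$. It is negative to the left of $s_0$ and positive to the right. By Lemma \ref{Lem.out},
\begin{equation}\label{3.b}
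b'=1-G\chi_+>1,\quad b'(s_0)>\tfrac32 .
\end{equation}
To the right of $s_0$ the equation has rapidly oscillating solutions. We first convert the absence of such oscillations at infinity into a boundary condition at a finite point.

\begin{lemma}\label{Lem.tail}
There are $S>s_0+1$ and maps $\Cal H_\eb$, $0\le\eb\le\eb_0$, from a fixed ball around $(Q_0,n_0)(S)$ to $\R^2$, with the following properties. They are bounded in $C^2$, continuous in the parameters, and
$$
\|\Cal H_\eb-\Cal H_0\|_{C^1}\le C\eb^2,\quad\Cal H_0(Q_0,n_0)=(Q_0',Q_0'')\ \text{ at }s=S .
$$
For $\eb>0$, a solution of \eqref{2.red} with $(Q',Q'')=\Cal H_\eb(Q,n)$ at $s=S$ is positive on $[S,\infty)$ and satisfies \eqref{2.decay}.
\end{lemma}
\begin{proof}
We work in a complex half-plane, where the equation is elliptic along vertical lines. Let $\Cal O$ be the space of functions holomorphic for $\operatorname{Re}s>S_1\ge1$ with finite norm $\sup|s|^{1+a}|h(s)|$. The operator
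$$
K_\eb h(s)=\frac1{2\eb}\int_\R e^{-|\tau|/\eb}h(s+i\tau)\,d\tau,\quad K_0h=h,
$$
inverts $1+\eb^2\partial_s^2$. Both $K_\eb$ and $\eb K_\eb\partial_s$ are bounded on $\Cal O$, uniformly in $\eb\le1$ and $S_1$.

Let $c=(c_1,c_2)$ lie in a small complex neighbourhood of $c^0=(c_1^0,c_2^0)$. We take $Y=LQ$ and $Z=LP$ in $\Cal O$ as the unknowns, so that
$$
Q=c_1s^{-a}-\int_1^\infty\tau^{a-1}Y(\tau s)\,d\tau,\quad P=c_2s^{-a}-\int_1^\infty\tau^{a-1}Z(\tau s)\,d\tau ,
$$
and $Q'=(Y-aQ)/s$, $P'=(Z-aP)/s$. System \eqref{2.eps} reads
$$
Y+Z'+\sigma P'=0,\quad Z-\eb^2Y'-\eb^2\sigma Q'+\phi(Q)=0.
$$
It is equivalent to
\begin{equation}\label{3.fix}
\begin{aligned}
Y&=K_\eb\bigl(\phi'(Q)Q'-\sigma P'-\eb^2\sigma Q''\bigr),\\
Z&=K_\eb\bigl(-\phi(Q)+\eb^2\sigma Q'-\eb^2\sigma P''\bigr).
\end{aligned}
\end{equation}
Indeed, \eqref{3.fix} implies that $Y+Z'+\sigma P'$ is annihilated by $1+\eb^2\partial_s^2$. Being bounded on vertical lines, it vanishes, and the second equation follows.

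Fix a large ball in $\Cal O^2$ and then take $S_1$ large. On this ball $s^aQ$ is close to $c_1$, so $\phi(Q)=s^{-1-a}(s^aQ)^p/p$ is well defined and $\phi'(Q)=O(|s|^{-1})$. The quantities $Q'$, $P'$, $\phi(Q)$ and $\phi'(Q)Q'$ are bounded in $\Cal O$ and have Lipschitz constants $O(S_1^{-1})$ with respect to $(Y,Z)$. The terms with second derivatives are handled by the bound on $\eb K_\eb\partial_s$. Thus \eqref{3.fix} is a contraction.

The solution is holomorphic in $c$. For real $c$ and $s$ it is real, with $Q>0$. The Cauchy estimates give \eqref{2.decay}. Each Picard iterate is continuous in $(s,c,\eb,p)$, and hence so is the limit. Since $K_\eb h-h=-\eb^2K_\eb h''$, the solution differs from the one with $\eb=0$ by $O(\eb^2)$ for $\operatorname{Re}s>S_1+1$.

For $\eb=0$ the same contraction works on the real half-line. By Lemma \ref{Lem.out}, its solution for $c=c^0$ is therefore $Q_0$. Put $S=S_1+2$. For $\eb=0$ the map $c\mapsto(Q,n)(S)$ has an injective differential at $c^0$. Indeed, a solution of the linearized second order system which vanishes at $S$ vanishes identically, and its asymptotics determine the variation of $c$. The inverse function theorem now expresses $c$, and hence $(Q',Q'')(S)$, through $(Q,n)(S)$ for all small $\eb$. This defines $\Cal H_\eb$. Its bounds follow from the Cauchy estimates in $c$.
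\end{proof}

Next comes the key estimate across the turning point. Consider \eqref{3.lin} on $[1,S]$ as a linear system with a given $R$, supplemented by
\begin{equation}\label{3.bc}
y(1)=\theta,\quad q(s_0)=0,\quad (y,y')(S)=D\Cal H_0\cdot(q,\nu)(S)+d .
\end{equation}
Here $d\in\R^2$, and the differential is taken at $(Q_0,n_0)(S)$.

\begin{lemma}\label{Lem.turn}
For small $\eb>0$, problem \eqref{3.lin}, \eqref{3.bc} has a unique solution, and
$$
\|(q,\nu)\|_*:=\|q\|_{H^1}+\|\nu\|_{H^1}+\eb\|q''\|_{L^2}\le C\bigl(\|R\|_{H^1}+|d|+\eb^{1/2}|\theta|\bigr).
$$
\end{lemma}
\begin{proof}
This is a fourth order linear system with four conditions, so it suffices to prove the estimate. Let $\Cal R$ be the expression in brackets on its right-hand side and $\Cal S=\|q\|_{L^\infty}+\|\nu\|_{L^\infty}$. Note that $|\ell|\le C(\Cal R+\Cal S)$. By \eqref{3.b}, we can fix $\eta>0$ such that $s_0-\eta>1$ and
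\begin{equation}\label{3.pos}
3b'-3+4a+5b/s\ge2a\quad\text{on }[s_0-\eta,S].
\end{equation}

{\it Step 1. The elliptic region.} Let $\zeta$ be a cut-off function equal to one on $[1,s_0-\eta]$ and to zero for $s\ge s_0-\eta/2$. On its support $b\le-b_0<0$. Put $y_1=\theta e^{-(s-1)/\eb}$, so that $\|y_1\|_{L^2}+\eb\|y_1'\|_{L^2}\le C\Cal R$. Multiplying the first equation of \eqref{3.lin} by $-s^{3/2}\zeta^2(y-y_1)$ and integrating by parts, we get
\begin{equation}\label{3.ell}
\int_1^{s_0-\eta}(\eb^2y'^2+y^2)\,ds\le C(\Cal R^2+\Cal S^2)+C\eb^2\|y\|_{L^2}^2 .
\end{equation}

{\it Step 2. The energy estimate.} Put $E=\eb^2sy'^2+by^2-2\ell y$. By \eqref{3.lin},
\begin{equation}\label{3.l}
E'=-4\eb^2y'^2+b'y^2-2\ell'y,\quad \ell'=(\tfrac32-2a-b')y+R'+O(|q|+|\nu|).
\end{equation}
Consequently,
$$
s^{-5}(s^5E)'=\eb^2y'^2+(3b'-3+4a+5b/s)y^2+O\bigl((\Cal S+|R|+|R'|)|y|\bigr).
$$
Multiply this by $s^5\psi$, where $\psi(1)=0$, $\psi$ is linear on $[1,s_0-\eta]$ and $\psi=1$ afterwards, and integrate. The last condition in \eqref{3.bc} gives $|E(S)|\le C(\Cal R^2+\Cal S^2)$, and all integrals over $[1,s_0-\eta]$ are controlled by \eqref{3.ell}. In view of \eqref{3.pos}, we obtain for small $\eb$
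\begin{equation}\label{3.RS}
\|y\|_{L^2}+\eb\|y'\|_{L^2}\le C(\Cal R+\Cal S).
\end{equation}

{\it Step 3. Removing $\Cal S$.} It remains to show that $\Cal S\le C\Cal R$. Otherwise there is a sequence of solutions with $\eb\to0$, $\Cal R\to0$, $\Cal S=1$ and convergent parameters. By \eqref{3.RS}, $q$ and $\nu$ are bounded in $H^1$. So a subsequence converges uniformly to a {\it non-zero} $H^1$-solution of \eqref{3.lin} with $\eb=0$, $R=0$ and $q(s_0)=0$.

For this limit, $\ell=by$ belongs to $H^1$ while $y\in L^2$. This forces $\ell(s_0)=0$, and hence $\nu(s_0)=0$. By \eqref{3.b}, $\frac32-2a-b'\le-c<0$ near $s_0$. Since $\operatorname{sgn}\ell=\operatorname{sgn}(s-s_0)\operatorname{sgn}y$, the second formula in \eqref{3.l} gives
$$
\operatorname{sgn}(s-s_0)\,|\ell|'\le-c|y|+C(|q|+|\nu|).
$$
Integrate over a short interval $\Cal I$ with one end at $s_0$. On it, $|q|+|\nu|\le C\int_{\Cal I}|y|$, so
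$$
0\le(-c+C|\Cal I|)\int_{\Cal I}|y|\,ds .
$$
Thus $q=\nu=0$ near $s_0$. Away from $s_0$ the limit system is regular, so $q=\nu=0$ everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.sides} for the outer solution]
We solve \eqref{3.lin}, \eqref{3.bc} with $\theta=\eb$, $R=R(q)$ and
$$
d=\bigl[\Cal H_\eb(Q_0+q,n_0+\nu)-\Cal H_0(Q_0,n_0)-D\Cal H_0\cdot(q,\nu)\bigr]_{s=S}.
$$
For $q=\nu=0$ we have $\|R\|_{H^1}+|d|\le C\eb^2$. Recall that
$$
\|vw\|_{H^2}\le C(\|v\|_{H^1}\|w\|_{H^2}+\|v\|_{H^2}\|w\|_{H^1}).
$$
Hence, on a ball $\|(q,\nu)\|_*\le C\eb^{3/2}$, the pair $(R,d)\in H^1\times\R^2$ has Lipschitz constant $O(\eb^{-1}\eb^{3/2})=O(\eb^{1/2})$. By Lemma \ref{Lem.turn}, the contraction principle gives a solution in such a ball, continuous in the parameters. Lemma \ref{Lem.tail} extends it to $[S,\infty)$.
\end{proof}

\section{The kink and the existence of profiles}\label{s4}
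We now continue the solutions of Proposition \ref{Prop.sides} through $s=1$ until they vanish. With $N:=P'+Q$ and $h:=sN+aP$, system \eqref{2.eps} takes the form
\begin{equation}\label{4.fast}
\eb^2\Lambda Q=\phi(Q)-sQ+h,\quad sN'=(\tfrac32-a)Q-\tfrac32N,\quad h'=N+sN'+a(N-Q).
\end{equation}
In particular, $N$ and $h$ are Lipschitz near $s=1$, uniformly in $\eb$, as long as $Q$ is bounded. Let $m_\pm(G)$ be given by \eqref{2.var} with $\chi=\chi_\pm(G)$, and put
$$
\Cal A(G)=G^a\sqrt{\frac{2G}{p+1}-1},\quad\Cal B(G)=G^a\Bigl(1-\frac Gp\Bigr).
$$

\begin{lemma}\label{Lem.kink}
For small $\eb$, the solutions on $I_\pm$ extend as positive solutions up to a simple zero $s_\pm\notin I_\pm$ of $Q$. The point $s_\pm$ and the vector $\Xi_\pm:=(\eb Q',h/s,N)(s_\pm)$ are continuous in $(\eb,p,G_1)$. As $\eb\to0$, uniformly in $(p,G_1)$,
$$
s_\pm\to1,\quad\Xi_\pm\to\bigl(\pm\Cal A(G_1),\ \Cal B(G_1),\ G_1^a(1+m_\pm(G_1))\bigr).
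$$
\end{lemma}
\begin{proof}
{\it Step 1. Departure from $Q_0$.} Put $\tau=\mp(s-1)$, so that $I_\pm$ lies in $\tau\le0$. Let $Y=\pm y=-dq/d\tau$; then $Y|_{\tau=0}=\eb$. For $|\tau|,|q|\le\rho$ with a small fixed $\rho$, we have $\phi'(Q)-s\ge1$ and
\begin{equation}\label{4.Y}
\eb^2s^{-3/2}(s^{5/2}Y_\tau)_\tau=(\phi'(Q)-s)Y+O(|q|+|\nu|+\eb^2).
\end{equation}
For $\tau\le0$ the error is $O(\eb^{3/2})$, so the right-hand side is positive wherever $Y\ge\eb/2$. If we had $Y_\tau(0)\le0$, this would give $Y\ge\eb$ on $[-\rho,0]$, contrary to \eqref{3.close}. Thus $Y_\tau(0)>0$.

For $\tau>0$, as long as $Y$ increases, $|q|+|\nu|\le C\eb^{3/2}+C\tau Y$. Therefore the right-hand side of \eqref{4.Y} is at least $Y/2$, provided that $\rho$ and $\eb$ are small. It follows that $Y$ keeps increasing and $Y\ge\eb\cosh(k\tau/\eb)$ for some $k>0$. So $q$ decreases and reaches $-\rho$ at a point $\tau_1=O(\eb\log(1/\eb))$.

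{\it Step 2. The layer.} Let $Q_1=Q_0(1)=G_1^a$. By \eqref{3.close}, $N(1)\to Q_1(1+m_\pm(G_1))$. On $I_\pm$ near $s=1$, the term $\eb^2\Lambda Q$ tends to zero in distributions, and $h'$ is bounded. So the first equation of \eqref{4.fast} gives $h(1)\to Q_1-\phi(Q_1)=\Cal B(G_1)$. The function
$$
H=\tfrac12\eb^2sQ'^2-\Phi(Q)+\tfrac12sQ^2-hQ\quad\text{satisfies}\quad H'=-\eb^2Q'^2+\tfrac12Q^2-h'Q .
$$
Thus $|H'|\le C(1+|H|)$ while $Q$ is bounded. Also $\eb Q'(1)\to0$. Hence, on any interval $0\le\tau\le o(1)$ on which $0\le Q\le2Q_1$,
$$
\tfrac12\eb^2Q'^2=W(Q)+o(1),\quad W(Q):=\Phi(Q)-\Phi(Q_1)-\phi(Q_1)(Q-Q_1)-\tfrac12(Q-Q_1)^2 .
$$
Since $\phi'$ is increasing, so is $W(Q)/(Q-Q_1)^2$ on $[0,Q_1)$. Its value at zero is $\frac{G_1}{p+1}-\frac12>0$. Thus $\eb|Q'|\ge c>0$ whenever $0\le Q\le Q_1-\rho/2$.

At $\tau_1$ we have $Q=Q_1-\rho+o(1)$ and $Q_\tau\le C$, so $\eb Q_\tau\le-c$. This inequality persists until $Q$ vanishes, which happens at $\tau=\tau_1+O(\eb)$. There $\eb|Q'|\to\sqrt{2W(0)}=\Cal A(G_1)$, while $h$ and $N$ have changed by $o(1)$. The zero is simple, so it depends continuously on the parameters.
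\end{proof}

\begin{theorem}\label{Th.prof}
A profile exists for every $p\in(5,9]$ and some $\delta>0$, and also for $\delta=1$ and some $p\in(7,21)$. Its component $Q$ is negative near $s=0$ and changes sign exactly once.
\end{theorem}
\begin{proof}
By Corollary \ref{Cor.sign}, there is a segment $\vartheta\mapsto(p,r)$, $\vartheta\in[0,1]$, such that $\Cal M$ has opposite signs at its ends. In the first case $p$ is fixed along it. In the second case $r=1$ and $7\le p\le21$. Let $G_\pm=G_\pm(\vartheta)$ be given by \eqref{2.Gpm}, and put
$$
B=B(\vartheta):=r^{-1}(G_+/G_-)^a .
$$
Note that $B=1$ if $r=1$.

Take the outer solution with parameters $(\eb,p,\Gamma_+)$ and the inner one with parameters $(\mu\eb,p,\Gamma_-)$. Here $\Gamma_\pm$ is close to $G_\pm$ and $\mu$ is close to $1$. Rescale both by \eqref{2.scale}, and multiply the inner one by $-B$. They then solve \eqref{2.prof} with the non-linearity $f_{p,\delta}/p$, where $\delta=B^{1-p}$. At a zero of $Q$, the vector $(Q',h/s,N)$ determines the Cauchy data. So the two pieces form one solution if
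\begin{equation}\label{4.match}
\mu-s_-/s_+=0,\quad\Xi_++B\mu^{-a}\Xi_-=0 .
\end{equation}
These are four equations for $(\mu,\Gamma_+,\Gamma_-,\vartheta)$. By Lemma \ref{Lem.kink}, their left-hand sides are continuous and converge uniformly, as $\eb\to0$, to
\begin{gather*}
\Psi_1=\mu-1,\quad\Psi_2=\Cal A(\Gamma_+)-B\mu^{-a}\Cal A(\Gamma_-),\quad\Psi_3=\Cal B(\Gamma_+)+B\mu^{-a}\Cal B(\Gamma_-),\\
\Psi_4=\Gamma_+^a(1+m_+(\Gamma_+))+B\mu^{-a}\Gamma_-^a(1+m_-(\Gamma_-)).
\end{gather*}

Consider the curve $\mu=1$, $\Gamma_\pm=G_\pm(\vartheta)$. From \eqref{2.Gpm} we get
\begin{gather*}
r^2(2G_+-p-1)=2G_--p-1,\quad r(p-G_+)+(p-G_-)=0,\\
2r(G_+-1)=2(G_--1)=(p-1)(1+r).
\end{gather*}
The first two identities say that $\Psi_2=\Psi_3=0$ on the curve. The last one, together with $(p-3)(1+m)=p-5+2\chi(G-1)$, gives
$$
\Psi_4=\frac{G_+^a(1+r)(p-1)}{r(p-3)}\,\Cal M(p,r).
$$
Moreover, $\Cal A'>0$ and $\Cal B'=aG^{a-1}(1-G)<0$. Hence the Jacobian of $(\Psi_1,\Psi_2,\Psi_3)$ with respect to $(\mu,\Gamma_+,\Gamma_-)$ does not vanish on the curve.

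We can therefore use $(\Psi_1,\Psi_2,\Psi_3,\vartheta)\in[-\eta,\eta]^3\times[0,1]$ as coordinates near the curve. For small $\eta$, the function $\Psi_4$ has opposite strict signs on the faces $\vartheta=0$ and $\vartheta=1$. Thus, for small $\eb$, each of the four functions in \eqref{4.match} has opposite strict signs on its own pair of faces. By the Poincar\'e-Miranda theorem, \eqref{4.match} has a solution in the interior of the box. Multiplying the glued solution by $p^{-a}$ removes the factor $1/p$ and gives a profile.
\end{proof}

\section{The full equation: finite time blow-up}\label{s5}
Fix a profile and let $U$ be as in \eqref{2.U}. Write $f_0=f_{p,\delta}$ and $f=f_0+f_1$. We take $x_0=0$ and shift time so that the blow-up will occur at $t=0$. Let $r_0<\eta$ and $\zeta(x)=\zeta_0(x/r_0)$, where $\zeta_0\in C_0^\infty(B_1)$ is a fixed cut-off function equal to one on $B_{1/2}$. We look for a solution $u=\bar U+w$, where $\bar U=\zeta U$. Then
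\begin{equation}\label{5.w}
\Dt^2w+A^2w+A(Vw)=\Cal G,\quad V:=f_0'(\bar U)\ge0,
\end{equation}
with
\begin{multline}\label{5.G}
\Cal G=-\bigl[\Dt^2\bar U+\Dx(\Dx\bar U-f_0(\bar U))\bigr]-\gamma\Dt u-\alpha u-\Dx g+\Dx f_1(u)\\
+\Dx\bigl[f_0(\bar U+w)-f_0(\bar U)-f_0'(\bar U)w\bigr].
\end{multline}
Put $\rho=\sqrt{-t}+|x|$. The potential $V$ is supported in $B_{r_0}$, and by \eqref{2.U}
\begin{equation}\label{5.V}
|\Nx^kV|\le C\rho^{-2-k}\ \ (k\le2),\quad|\Dt V|\le C\rho^{-4}.
\end{equation}
For $\sqrt{-t}\le r_0$ we use the norm
$$
\|\xi_w\|_t^2:=\|\Dx w\|_{L^2}^2+\|\Dt w\|_{L^2}^2+t^{-2}\|w\|_{L^2(B_{\sqrt{-t}})}^2 .
$$
Elliptic regularity bounds $\|\Nx w\|_{H^1}$ by $\|\Dx w\|_{L^2}$ in a bounded domain, and $\|\Nx^2w\|_{L^2}$ in $\R^3$. The Morrey inequality then gives $|w(0)|\le C(-t)^{1/4}\|\xi_w\|_t$. Applying the Hardy inequality to $\Nx w$ and to $w-w(0)$, we obtain
\begin{equation}\label{5.hardy}
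\|\Nx^2w\|_{L^2}+\|\Nx w\|_{L^6}+\|\rho^{-1}\Nx w\|_{L^2(B_{r_0})}+\|\rho^{-2}w\|_{L^2(B_{r_0})}\le C\|\xi_w\|_t .
\end{equation}
In particular, $\|A(Vw)\|_{L^2}\le C|t|^{-1}\|\xi_w\|_t$. So, for $\theta\in(0,1)$ and $-\lambda^2\le t\le-\theta^2\lambda^2$, the Gronwall inequality yields
\begin{equation}\label{5.gron}
\|\xi_w(t)\|_t\le C_\theta\Bigl(\|\xi_w(-\lambda^2)\|_{-\lambda^2}+\int_{-\lambda^2}^t\|\Cal G\|_{L^2}\,d\tau\Bigr).
\end{equation}

We start with the linear equation $\Cal G=0$. Let $X_\lambda$ be the space $\Cal E_1$ on the domain $\lambda^{-1}\Omega$, with the norm $\|\cdot\|:=\|\cdot\|_{-1}$. The rescaled state
$$
\xi_w^\lambda:=\bigl(\lambda^{-1/2}w(-\lambda^2,\lambda x),\ \lambda^{3/2}\Dt w(-\lambda^2,\lambda x)\bigr)\in X_\lambda
$$
has the norm $\|\xi_w(-\lambda^2)\|_{-\lambda^2}$. Let $T_\lambda(\theta):X_\lambda\to X_{\theta\lambda}$ be the map $\xi_w^\lambda\mapsto\xi_w^{\theta\lambda}$. In rescaled variables, it amounts to solving the linear equation on $[-1,-\theta^2]$ with the potential $V_\lambda=f_0'(\zeta(\lambda x)U)$. Estimates \eqref{5.V}--\eqref{5.gron} are invariant under this scaling.

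For $\lambda=0$ we take $V_0=f_0'(U)$ and the Hilbert space
$$
X_0=\{(w,w_1):\ \Nx w\in L^6(\R^3),\ \Nx^2w\in L^2(\R^3),\ w_1\in L^2(\R^3)\}
$$
with the same norm. Here \eqref{5.hardy} holds with $r_0=\infty$, and therefore $C_0^\infty\times C_0^\infty$ is dense in $X_0$. The free plate equation generates a group on $X_0$, and $w\mapsto\Dx(V_0w)$ is a bounded perturbation. So $T_0(\theta)$ is well defined. By self-similarity, $T_0(\theta\theta')=T_0(\theta)T_0(\theta')$.

\begin{lemma}\label{Lem.lin}
Let $\lambda_k\ge0$, $\lambda_k\to0$, and let $\xi_k\in X_{\lambda_k}$ be a bounded sequence converging to $\xi$ in distributions. Then $\xi\in X_0$, $T_{\lambda_k}(\theta)\xi_k\to T_0(\theta)\xi$ in distributions, and
\begin{equation}\label{5.LY}
\limsup_{k\to\infty}\|T_{\lambda_k}(\theta)\xi_k\|\le C_0\Bigl(\limsup_{k\to\infty}\|\xi_k\|+\|T_0(\theta)\xi\|\Bigr),
\end{equation}
where $C_0$ is independent of $\theta$.
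\end{lemma}
\begin{proof}
By \eqref{5.hardy}, $\xi\in X_0$. By \eqref{5.gron}, the rescaled solutions $w_k$ are uniformly bounded on $[-1,-\theta^2]$. Along a subsequence, $w_k\to w$ in $C([-1,-\theta^2],H^1_{loc})$, and $\Dt w_k(t)\to\Dt w(t)$ weakly in $L^2_{loc}$ for every $t$. The limit is bounded in $X_0$ and solves the equation with $\lambda=0$ and data $\xi$. The free plate equation has at most one tempered solution with given data and forcing. So $w$ satisfies the Duhamel formula and is the solution generated by $\xi$. This proves the convergence.

For every $\lambda\ge0$, the functional
$$
E(t)=\|\Dt w\|_{L^2}^2+\|\Dx w\|_{L^2}^2+\int V_\lambda|\Nx w|^2\,dx
$$
satisfies $E(t)\le C\|\xi_w(t)\|_t^2$ and
$$
\frac{dE}{dt}=2\int(\Nx V_\lambda\cdot\Nx w+w\Dx V_\lambda)\Dt w\,dx+\int\Dt V_\lambda|\Nx w|^2\,dx .
$$
The right-hand side contains no second derivatives of $w$, and its weights decay faster than those in \eqref{5.hardy}. It therefore converges along our sequence, boundedly in $t$. Denoting by $E_k$ and $E$ the functionals of $w_k$ and $w$, we get
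$$
\limsup E_k(-\theta^2)\le\limsup E_k(-1)+E(-\theta^2).
$$
The norms $\|w_k(-\theta^2)\|_{L^2(B_\theta)}$ converge as well. Since $V_\lambda\ge0$, this gives \eqref{5.LY}.
\end{proof}

Apply \eqref{5.LY} with $\lambda_k=0$ and $\xi=0$. It shows that the essential norm of $T_0(\frac12)^j=T_0(2^{-j})$ is at most $C_0$ for all $j$. So the essential spectral radius of $T_0(\frac12)$ is at most one. Outside the closed unit disc, the spectrum thus consists of isolated eigenvalues of finite multiplicity. We fix
\begin{equation}\label{5.beta}
a<\beta<\tfrac43a
\end{equation}
such that the circle of radius $4^\beta$ does not meet the spectrum. Let $\Pi$ be the finite rank spectral projector for the exterior of this circle, and $X^u=\Pi X_0$. Put $\Cal T_\lambda=\theta^{2\beta}T_\lambda(\theta)$, where $\theta=2^{-j}$ is fixed so small that
$$
C_0\theta^{2\beta}\le\tfrac14,\quad C_0\|\Cal T_0(1-\Pi)\|\le\tfrac14,\quad\|\Cal T_0z\|\ge3\|z\|\ \text{ for }z\in X^u .
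$$
By density, there is a linear map $\Cal J:X^u\to C_0^\infty\times C_0^\infty$ with $\Pi\Cal Jz=z$. We fix $\varkappa>0$ such that $C_0\|\Cal T_0\|\varkappa\le\frac14$ and $2\varkappa\|\Cal J\|\le\frac12$. Finally, put $\Pi_\lambda\xi=\Pi(\zeta(\lambda\,\cdot)\xi)$ for $\xi\in X_\lambda$. These operators are uniformly bounded by \eqref{5.hardy}.

\begin{corollary}\label{Cor.step}
If $\lambda$ is small enough, $\|\xi\|\le1$ and $\|\Pi_\lambda\xi\|\le\varkappa$, then
$$
\|\Cal T_\lambda\xi\|\le\tfrac78,\quad\|\Pi_{\theta\lambda}\Cal T_\lambda\xi-\Cal T_0\Pi_\lambda\xi\|\le\varkappa/2 .
$$
\end{corollary}
\begin{proof}
Take any such $\xi_k$ with $\lambda_k\to0$, and pass to a subsequence converging to some $\xi$ in distributions. Then $\zeta(\lambda_k\cdot)\xi_k\to\xi$ weakly in $X_0$, so $\Pi_{\lambda_k}\xi_k\to\Pi\xi$. Thus $\|\xi\|\le1$ and $\|\Pi\xi\|\le\varkappa$. By \eqref{5.LY}, $\limsup\|\Cal T_{\lambda_k}\xi_k\|\le\frac34$. The second expression tends to $\|\Pi\Cal T_0\xi-\Cal T_0\Pi\xi\|=0$.
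\end{proof}

We return to the non-linear equation. Let $\lambda_j=\theta^j\lambda_0$, $t_j=-\lambda_j^2$ and $\xi_j=\lambda_j^{2\beta}\xi_w^{\lambda_j}$.

\begin{lemma}\label{Lem.non}
Let $\|w(t_0)\|_{L^2}\le C_1$, and let $\lambda_0$ be small enough, depending on $C_1$. Suppose that the regular solution exists on $[t_0,t_j]$ and $\|\xi_i\|\le1$ for $i\le j$. Then it exists on $[t_0,t_{j+1}]$ and satisfies there
\begin{equation}\label{5.sup}
\|w(t)\|_{L^\infty}\le C(-t)^{-3\beta/4},\quad\|\xi_{j+1}-\Cal T_{\lambda_j}\xi_j\|\le C\lambda_j^{2\varsigma},
\end{equation}
where $\varsigma=\min\{a-\frac34\beta,\beta-a\}>0$ and $C$ is independent of $j$ and $\lambda_0$.
\end{lemma}
\begin{proof}
We use the continuity method, with the assumption $\|\xi_w(t)\|_t\le2C_\theta(-t)^{-\beta}$. Since $\beta<1$, integrating $\Dt w$ shows that $\|w\|_{L^2}\le C$. Hence
$$
\|w\|_{L^\infty}\le C\|w\|_{L^2}^{1/4}\|w\|_{H^2}^{3/4}\le C(-t)^{-3\beta/4}.
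$$
By \eqref{5.beta} and \eqref{2.U},
$$
\|u\|_{L^\infty}\le C(-t)^{-a},\quad\|\Dx u\|_{L^2}+\|\Dt u\|_{L^2}\le C(-t)^{-a-1/4}.
$$
We will also use the inequality $\|\Nx v\|_{L^4}^2\le C\|v\|_{L^\infty}\|\Dx v\|_{L^2}$ for $v\in D(A)$, which follows by integration by parts.

We now estimate the terms of \eqref{5.G}. The first bracket is supported where $r_0/2\le|x|\le r_0$, and it is bounded by \eqref{2.U}. The terms $\alpha u$ and $\Dx g$ are bounded in $L^2$. By \eqref{1.f},
$$
\|\gamma\Dt u\|_{L^2}+\|\Dx f_1(u)\|_{L^2}\le C\|\Dt u\|_{L^2}+C(1+\|u\|_{L^\infty}^3)\|\Dx u\|_{L^2}\le C(-t)^{-4a-1/4},
$$
and $4a+\frac14<1+a$. For the last term, note that $|\Nx^k\bar U|\le C(-t)^{-a}\rho^{-k}$ and $a(p-2)=1-a$. The Taylor formula bounds this term pointwise by
$$
C(-t)^{a-1}\Bigl(|w||\Dx w|+|\Nx w|^2+\mathbf 1_{B_{r_0}}|w|\bigl(\rho^{-1}|\Nx w|+\rho^{-2}|w|\bigr)\Bigr).
$$
By \eqref{5.hardy}, its $L^2$-norm is at most $C(-t)^{a-1}\|w\|_{L^\infty}\|\xi_w\|_t$. Altogether,
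$$
\|\Cal G(t)\|_{L^2}\le C(-t)^{-1-\beta+\varsigma}.
$$
Now \eqref{5.gron} on $[t_i,t_{i+1}]$, $i\le j$, gives $\|\xi_w(t)\|_t\le C_\theta(1+C\lambda_0^{2\varsigma})(-t)^{-\beta}$. For small $\lambda_0$ this improves the assumption, so the solution exists up to $t_{j+1}$. Applying \eqref{5.gron} to the difference between $w$ and the linear solution with the same data at $t_j$, we get the second estimate in \eqref{5.sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
We take $(p,\delta)$ and $Q$ from Theorem \ref{Th.prof}.

{\it Step 1. The initial data.} For $z\in X^u$ with $\|z\|\le2\varkappa$, let $\tilde\xi(z)$ be the state whose rescaling at the scale $\lambda_0$ equals $\lambda_0^{-2\beta}\Cal Jz$. Let $\hat\xi\in C_0^\infty(B_{r_0})^2$ approximate $\xi_{\bar U}(t_0)$ in $\Cal E_1$ with an error at most $\lambda_0^2$. Fix $\varphi\in C_0^\infty(B_\eta)$ with $\int\varphi=1$. We put
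$$
(\psi_0,\psi_1)=\hat\xi+\tilde\xi(z)-(0,c(z)\varphi),\quad\xi_u(t_0)=(\bar u_0+\psi_0,\bar u_1+\psi_1),
$$
where $c(z)$ is determined by $\int\psi_1=0$. By \eqref{2.U},
$$
\|\bar U\|_{H^1}+\|\Dt\bar U\|_{L^{6/5}}+\|\Dt\bar U\|_{L^1}\le Cr_0^{1/2-2a}
$$
with $C$ independent of $r_0\le1$. The same norms of $\tilde\xi(z)$ are $O(\lambda_0^{1-2\beta})$. Hence \eqref{1.small} holds if we choose first $r_0$ and then $\lambda_0$ small. We also require $\lambda_0^2\le\eta$.

The norm $\|w(t_0)\|_{L^2}$ is bounded uniformly in $\lambda_0$ and $z$. Since $\bar u_0$ vanishes near the origin, the difference $\xi_w(t_0)-\tilde\xi(z)$ is bounded in the norm $\|\cdot\|_{t_0}$. Therefore $\xi_0=\Cal Jz+O(\lambda_0^{2\beta})$. Put $z_j:=\Pi_{\lambda_j}\xi_j$. For small $\lambda_0$ we have $\|\xi_0\|\le1$ and $\|z_0-z\|\le\varkappa/2$.

{\it Step 2. The choice of $z$.} Let $K_j$ be the set of $z$ for which $\|z_i\|\le\varkappa$ for all $i\le j$. Let $D_j\subset K_j$ be defined by the strict inequalities. By induction, Corollary \ref{Cor.step} and Lemma \ref{Lem.non} show the following for small $\lambda_0$. For $z\in K_j$, the solution exists up to $t_{j+1}$, depends continuously on $z$, and
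\begin{equation}\label{5.ind}
\|\xi_{j+1}\|\le1,\quad\|z_{j+1}-\Cal T_0z_j\|\le\varkappa .
\end{equation}
In particular, $K_j$ is compact and $D_j$ is open.

If $X^u=\{0\}$, there is nothing to choose. Otherwise, note that $\|z_i\|=\varkappa$ implies $\|z_{i+1}\|\ge2\varkappa$. Hence $\|z_j\|=\varkappa$ on $\partial D_j$. By \eqref{5.ind}, the linear homotopy between $z_{j+1}$ and $\Cal T_0z_j$ does not vanish on $\partial D_j$. Using also excision, we obtain for the Brouwer degree
$$
\deg(z_{j+1},D_{j+1},0)=\deg(z_{j+1},D_j,0)=\pm\deg(z_j,D_j,0).
$$
Since $\deg(z_0,D_0,0)=1$, all the sets $K_j$ are non-empty. They are nested, so they have a common point $z$.

For this $z$, the regular solution exists on $[t_0,0)$. By \eqref{5.sup} and \eqref{5.beta}, $\|w(t)\|_{L^\infty}=o((-t)^{-a})$ as $t\to0$. The function $(1-\zeta)U$ is bounded. Shifting time by $T=\lambda_0^2$, we obtain \eqref{1.blow}.
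\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.sharp}]
Let $\kappa>0$. A regular solution with $C_0^\infty$ data is a Strichartz solution in the sense of \cite{SZ}. By the main theorem of that paper, it is therefore bounded in $L^4(0,T;L^\infty)$ on every finite interval of its existence. Since $\|\Dx f(u)\|_{L^2}\le C(1+\|u\|_{L^\infty}^4)\|\Dx u\|_{L^2}$, the Gronwall inequality shows that it is global.

Let $\kappa<0$. Take $5<p\le\min\{9,5-\kappa\}$ and the corresponding $\delta$. Let $f\in C^\infty$ be increasing, with $f(0)=0$ and $f=f_{p,\delta}$ for $|u|\ge1$. Then \eqref{1.SZ} and \eqref{1.f} hold, and Theorem \ref{Th.main} applies with $\bar u_0=\bar u_1=0$. The energy norm is that of $(\dot H^1\cap\dot H^{-1})\times\dot H^{-1}$. It is small by \eqref{1.small} and the embedding $L^{6/5}\subset\dot H^{-1}$.
\end{proof}

\section{Generalizations and concluding remarks}\label{s6}

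\begin{remark}
Multiplying $u$ by a constant, we may replace $f_{p,\delta}$ in \eqref{1.f} by any positive multiple of it. Thus blow-up occurs for $f(u)=u^3-u+cf_{p,\delta}(u)$ with arbitrarily small $c>0$. Since $\gamma$ is arbitrary, it also occurs for every positive inertial coefficient. So, for general dissipative $f$, the restriction on the size of the data in \cite{GSSZ} cannot be removed.
\end{remark}

\begin{remark}
Damping is not used in the proof. For $\gamma=\alpha=0$, $g=0$ and $f(u)=u+f_{p,\delta}(u)$, Theorem \ref{Th.main} gives blow-up for the three-dimensional defocusing generalized Boussinesq equation
$$
\Dt^2u-\Dx u+\Dx^2u=\Dx f_{p,\delta}(u).
$$
The boundary conditions enter only through standard elliptic estimates and integration by parts, so the proof also covers the periodic case.
\end{remark}

\begin{remark}
The matching condition imposes one relation between $p$ and $\delta$. For this reason we obtain an asymmetric non-linearity for a prescribed $p$, and only some exponent $p$ in the symmetric case. We do not prove blow-up for $f(u)=u^p-u$ with a prescribed odd integer $p\ge7$. The borderline exponent $p=5$ is not addressed here either.

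We have shown that the profile has finitely many unstable directions, but we have not counted them. It would be interesting to know whether blow-up occurs for an open set of data in $\Cal E_1$, and whether the weak solution which continues $u$ after the time $T$ is unique.
\end{remark}

\end{document}
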